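\documentclass[3p,10pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Norm}[1]{\|#1\|}

\begin{document}

\begin{frontmatter}

\title{Distribution of Artin-Schreier-Witt Extensions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\journal{}

\begin{abstract}
We give a short proof of Lagemann's theorems on the conductors of abelian
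$p$-extensions of a global function field of characteristic~$p$, with the full
half plane of continuation and with explicit leading constants. The extensions
are counted through the solutions of congruences $v^n\equiv u$, where $n$ is a
power of~$p$.
\end{abstract}

\end{frontmatter}

\section{Main results}

Fix a global function field $F$ of characteristic $p$ with exact constant field
$\FF_q$, and a nontrivial finite abelian $p$-group $G$. A $G$-extension is a
Galois extension $E/F$ with $\Gal(E/F)\simeq G$, taken inside a fixed algebraic
closure. We order these fields by the norm of their conductor $\ff(E/F)$ and put
$$ C(F,G;X)=\big|\{E/F : \Gal(E/F)\simeq G,\ \Norm{\ff(E/F)}\le X\}\big|,
\qquad
\Phi(F,G;s)=\sum_{\Gal(E/F)\simeq G}\Norm{\ff(E/F)}^{-s}. $$
Write $G\simeq C_{n_1}\times\dots\times C_{n_r}$ with
$N=n_1\ge n_2\ge\dots\ge n_r\ge1$ and $r\ge2$. Trivial factors are allowed, so
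that $n_2=1$ if $G$ is cyclic. For integers $m\ge0$ and $l\ge1$, let
$$ \tau(m)=\sum_{j=1}^r\Big(m-\Big\lceil\frac m{n_j}\Big\rceil\Big),
\qquad \zeta_l(s)=\zeta_F\big(ls-\tau(l)\big), $$
where $\zeta_F$ is the zeta function of $F$. Finally, let
$$ \alpha=1+\sum_{j=2}^r\Big(1-\frac1{n_j}\Big),\qquad
B=\{\,l : 2\le l\le N,\ n_2\mid l\,\},\qquad \beta=|B|,\qquad d=\gcd B. $$

\begin{theorem}\label{main1}
The abscissa of convergence of $\Phi(F,G;s)$ is $\alpha$, and the quotient of
$\Phi(F,G;s)$ by $\Lambda(s)=\prod_{l=2}^N\zeta_l(s)$ extends holomorphically to
the half plane $\Re(s)>\alpha-1/(2N)$. The resulting meromorphic continuation of
$\Phi(F,G;s)$ has period $2\pi i/\log(q)$. It has a pole of order exactly
$\beta$ at $s=\alpha$, and no pole of larger order on the line $\Re(s)=\alpha$.
\end{theorem}

Since $\Phi(F,G;s)$ depends only on $q^{-s}$, the growth of its coefficients can
be read off from finitely many principal parts.

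\begin{theorem}\label{main2}
There are constants $\gamma_m>0$, depending only on $F$, $G$ and the class of
$m$ modulo $d$, such that
$$ C(F,G;X)=\big(\gamma_m+O(1/m)\big)\,X^{\alpha}\log(X)^{\beta-1}
\qquad\text{for } X=q^m,\ m\to\infty. $$
They are given explicitly by \eqref{kappa} and \eqref{gamma}.
\end{theorem}

These statements are due to Lagemann
\cite[Theorems 1.1 and 1.2]{Lagemann2015},\footnote{Numbers refer to the arXiv
text of April 2013. Its Theorem 1.1 prints the product $\Phi\Lambda$, but the
quotient $\Phi/\Lambda$ is meant, as the proof there shows. Its Theorem 1.2
asserts the asymptotic for $m$ in some arithmetic progression. We match the two
sets of notation in Section~\ref{prelim}.} who had treated elementary abelian
groups in \cite{Lagemann2012}. His argument computes the ranks of ray class
groups from Selmer ray groups and the structure of the one-units. As Gundlach
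observed \cite[Remark 5.7]{Gundlach2026}, the Selmer step needs correction when
$N>p$. Gundlach's own results \cite{Gundlach2024,Gundlach2026} concern the
Artin-Schreier conductor and its refinements. For general $F$, they use a
character sum over $\operatorname{Ext}^1(\operatorname{Pic}^0_F,G)$ and compare
two filtrations of this group. Darda and Yasuda \cite{DardaYasuda} find the
order of magnitude for a class of heights that includes the conductor, using
moduli of torsors and adelic integrals. J.~He \cite{He} uses harmonic analysis
and frobenian functions to treat all finite abelian groups, with local
conditions. That paper contains the period $d$ and an explicit constant for a
count averaged over this period.

Our contribution is a shorter proof, in four steps. First, we count the torsion
of a ray class group above each divisor class separately. Each class gives a
multiplicative function, whose values are visible from the \textit{Frobenius}
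map on power series. This takes the place of the Selmer ray groups, the
structure theorem for one-units, and the Fourier analysis. Second, a
\textit{M\"obius} sieve, whose coefficients we never need, passes from
homomorphisms to fields. Third, one estimate for \textit{Euler} products handles
all terms at once. Every term but the main one lacks the factor $\zeta_N$,
whether it comes from a proper subgroup or from a nontrivial divisor class.
Together with the identity \eqref{identity}, this replaces the comparisons of
abscissas in \cite[Propositions 6.4, 6.6 and 6.9]{Lagemann2015}. The last step
is the usual \textit{Cauchy-Tauber} argument.

The general plan of class field theory, subgroup sieve and Euler products is
that of Wright \cite{Wright1989} and Lagemann. The factorisation of the main
term is Lagemann's. So is the idea of controlling a divisor class by the zeros
of a differential \cite[Lemma 4.4]{Lagemann2012}; see also
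\cite[Lemma 2.3]{Gundlach2026}. Up to a shift of the argument, our expression
for $\tau$ appears in \cite[Theorem 4.2]{Gundlach2024}.

\section{Notations and preliminaries}\label{prelim}

A module is an effective divisor $\fm$ of $F$, and $\Norm{\fm}=q^{\deg\fm}$.
``Almost all'' means all but finitely many. The completed local ring at a prime
$\fp$ is $\OO_\fp=\FF_\fp[[t_\fp]]$, where $|\FF_\fp|=\Norm{\fp}$. Let $J$ be
the idele group and $U=\prod_\fp\OO_\fp^\times$. Let $U_\fm$ be the subgroup of
elements of $U$ congruent to $1$ modulo $\fm$. The divisor class group is
$\Cl=J/F^\times U$, and the ray class group is $\Cl_\fm=J/F^\times U_\fm$. We
write $A[n]$ for the $n$-torsion of an abelian group $A$. The proof uses three
textbook facts.\footnote{See Chapter 9 of \cite{Rosen} for (A), Theorems 5.9 and
5.10 of \cite{Rosen} for (B), and Chapter 4 of \cite{Stichtenoth} for (C).}
\begin{enumerate}
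\item[(A)] The group $\Cl_\fm$ is the product of $\ZZ$ and a finite group. Its
subgroups of finite index correspond bijectively to the finite abelian
extensions of $F$ with conductor dividing $\fm$, and the quotient is isomorphic
to the Galois group.
\item[(B)] The function
$\zeta_F(s)=\sum_\fm\Norm{\fm}^{-s}=\prod_\fp(1-\Norm{\fp}^{-s})^{-1}$ converges
absolutely for $\Re(s)>1$ and is rational in $q^{-s}$. In the half plane
$\Re(s)>1/2$ it has no zeros, it has simple poles where $q^{1-s}=1$, and it has
no other poles.
\item[(C)] If $y\in F$ is not a $p$-th power, then the differential
$\mathrm{d}y$ is nonzero. Hence $\mathrm{d}y/\mathrm{d}t_\fp$ is a unit of
$\OO_\fp$ for almost all $\fp$.
\end{enumerate}

The definitions of $\alpha$ and $\tau$ immediately give
\begin{equation}\label{identity}
m\alpha-\tau(m)=\Big\lceil\frac mN\Big\rceil
+\sum_{j=2}^r\Big(\Big\lceil\frac m{n_j}\Big\rceil-\frac m{n_j}\Big)
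\ \ge\ \Big\lceil\frac mN\Big\rceil ,
\end{equation}
with equality if and only if $n_2\mid m$. Also $\tau(1)=0$, so that
$\zeta_1=\zeta_F$.

To compare with \cite{Lagemann2015}, put $N=p^e$,
$r_i(G)=|\{j : p^i\mid n_j\}|$ and
$w_i(l)=\lfloor(l-1)/p^{i-1}\rfloor-\lfloor(l-1)/p^i\rfloor$. The sum of
$w_i(l)$ over the $i\ge1$ with $p^i\mid n_j$ telescopes to
$l-\lceil l/n_j\rceil$. Therefore
$$ \tau(l)=\sum_{i=1}^e w_i(l)r_i(G),\qquad
\alpha=\frac{1+\tau(N)}N=\frac{1+(p-1)\sum_{i=1}^ep^{e-i}r_i(G)}{p^e}. $$
Moreover $n_2=p^f$ for the least $f\ge0$ such that $p^fG$ is cyclic. So
$\beta=p^e-1$ for cyclic $G$, and $\beta=p^{e-f}$ otherwise. Thus $\alpha$ and
$\beta$ are Lagemann's $\alpha_p(G)$ and $\beta(F,G)$.

\section{Frobenius formula}

Let $n\ge1$ be a power of $p$. For each class $c\in\Cl[n]$, choose a
representative $a\in J$ with almost all components equal to $1$, and choose
$x\in F^\times$ such that $u=xa^n$ lies in $U$. For $c=1$, take $a=x=u=1$. These
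choices do not involve any module. Define
$$ \rho_{n,c}(\fm)=\big|\{v\in U/U_\fm : v^n=u\}\big|. $$
This is a multiplicative function of $\fm$, because $U/U_\fm$ is the product of
the groups $(\OO_\fp/\fp^m)^\times$ over the prime powers $\fp^m$ exactly
dividing $\fm$.

\begin{prop}\label{Frobenius}
For every module $\fm$, we have\footnote{The assignment $c\mapsto u$ is the
familiar connecting map of the ray class sequence, which also occurs in
\cite[Proposition 4.1]{Lagemann2015}. The sum over $c$ plays the role of the
character sum in \cite[Lemma 6.1]{Gundlach2026}.}
\begin{equation}\label{homcount}
|\Hom(\Cl_\fm,C_n)|=n\sum_{c\in\Cl[n]}\rho_{n,c}(\fm).
\end{equation}
Each value $\rho_{n,c}(\fp^m)$ is either $\Norm{\fp}^{m-\lceil m/n\rceil}$ or
zero. For $c=1$ it is never zero. For $c\ne1$ there is an integer $k(c)<n$ such
that, for almost all $\fp$, it is nonzero exactly when $m\le k(c)$.
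\end{prop}

\begin{proof}
By (A), we have $|\Hom(\Cl_\fm,C_n)|=n\,|\Cl_\fm[n]|$. Every element of
$\Cl_\fm[n]$ lies above some $c\in\Cl[n]$. The ray classes above $c$ are the
$av^{-1}$, where $v$ runs through the kernel $U/\FF_q^\times U_\fm$ of
$\Cl_\fm\to\Cl$. Such a class is killed by $n$ if and only if $v^n=u$ in this
kernel. Since $|\FF_q^\times|$ is prime to $p$, that equation has equally many
solutions in $U/\FF_q^\times U_\fm$ and in $U/U_\fm$. This proves
\eqref{homcount}.

If $v^n\equiv u \bmod \fp^m$ is solvable, as it is for $c=1$, then it has as
many solutions as $v^n\equiv1$. Since $v^n-1=(v-1)^n$, the latter congruence
means $v\equiv1\bmod\fp^{\lceil m/n\rceil}$. It has
$\Norm{\fp}^{m-\lceil m/n\rceil}$ solutions modulo $\fp^m$.

Now let $c\ne1$. Then $x$ is not an $n$-th power in $F$, for $x=y^n$ would give
$ya\in U$. Hence $x=y^k$, where $k<n$ is a power of $p$ and $y\in F$ is not a
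$p$-th power. By (C), almost all primes satisfy $a_\fp=1$ and
$y=y_0+y_1t_\fp+\cdots$ with $y_0y_1\ne0$. At these primes,
$$ u_\fp=y^k=y_0^k+y_1^k\,t_\fp^{\,k}+\cdots. $$
The $n$-th powers in $\FF_\fp[[t_\fp]]$ are precisely the power series in
$t_\fp^{\,n}$. So $u_\fp$ is an $n$-th power modulo $\fp^m$ if and only if
$m\le k$, and we take $k(c)=k$.
\end{proof}

\section{M\"obius formula}

Let $D(\fm)$ be the number of $G$-extensions with conductor dividing $\fm$. We
write $D$ as a linear combination of multiplicative functions, and record only
the following information about them. A multiplicative function $g$ on modules
has \emph{type} $L\subseteq\{1,\dots,N\}$ if
$0\le g(\fp^m)\le\Norm{\fp}^{\tau(m)}$ for all $\fp$ and $m$, and if almost all
$\fp$ satisfy
$$ g(\fp^l)=\Norm{\fp}^{\tau(l)}\quad\text{for } l\in L,\qquad
g(\fp^l)\le\Norm{\fp}^{\tau(l)-1}\quad\text{for } l\in\{1,\dots,N\}\setminus L. $$
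For example, the function $g_0$ given by $g_0(\fp^m)=\Norm{\fp}^{\tau(m)}$ has
type $\{1,\dots,N\}$.

\begin{lemma}\label{Moebius}
There are rational numbers $\lambda_1,\dots,\lambda_h$ and multiplicative
functions $g_1,\dots,g_h$, of types $L_1,\dots,L_h$ not containing $N$, such
that
$$ D=\frac{|G|}{|\Aut(G)|}\,g_0+\sum_{i=1}^h\lambda_ig_i. $$
\end{lemma}

\begin{proof}
A homomorphism to $G$ is onto unless its image lies in a maximal subgroup. By
(A) and inclusion-exclusion, there are integers $\mu_H$, independent of $\fm$
and with $\mu_G=1$, such that
$$ |\Aut(G)|\,D(\fm)=|\Epi(\Cl_\fm,G)|=\sum_{H\le G}\mu_H\,|\Hom(\Cl_\fm,H)|. $$
Write $H\simeq C_{n_1'}\times\dots\times C_{n_r'}$ with $n_j'\mid n_j$, and put
$\tau_H(m)=\sum_j(m-\lceil m/n_j'\rceil)$. Then $\tau_H(m)\le\tau(m)$ for all
$m$, and $\tau_H(N)<\tau(N)$ unless $H=G$.

By \eqref{homcount}, the function $\fm\mapsto|\Hom(\Cl_\fm,H)|$ is $|H|$ times
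the sum of the products $g=\prod_j\rho_{n_j',c_j}$ over the finitely many tuples
$(c_j)\in\prod_j\Cl[n_j']$. For such a tuple, let $k$ be the least of the
numbers $k(c_j)$ with $c_j\ne1$, so that $k<N$. If all $c_j$ are trivial, let
$k=\infty$. By Proposition~\ref{Frobenius}, the value $g(\fp^m)$ is
$\Norm{\fp}^{\tau_H(m)}$ or zero, and for almost all $\fp$ it is nonzero exactly
when $m\le k$. Since $\tau_H$ and $\tau$ take integer values, $g$ has type
$$ \{\,l : 1\le l\le\min(k,N),\ \tau_H(l)=\tau(l)\,\}. $$
This set contains $N$ only if $H=G$ and all $c_j$ are trivial, and then $g=g_0$.
\end{proof}

\section{Euler formula}

Let $\Omega$ be the half plane $\Re(s)>\alpha-1/(2N)$. It is the union of the
half planes $\Omega_\eta$ given by $\Re(s)\ge\alpha-(1-\eta)/N$, for
$1/2<\eta<1$. By \eqref{identity}, we have
\begin{equation}\label{bound}
\Re\big(ms-\tau(m)\big)\ \ge\ \Big\lceil\frac mN\Big\rceil-(1-\eta)\frac mN
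\ \ge\ \eta\Big\lceil\frac mN\Big\rceil \qquad\text{for } s\in\Omega_\eta .
\end{equation}

\begin{lemma}\label{Euler}
Let $g$ have type $L$. There is a holomorphic function $P_g$ on $\Omega$ with
$P_g(\alpha)>0$ such that
$$ \sum_\fm g(\fm)\Norm{\fm}^{-s}=P_g(s)\prod_{l\in L}\zeta_l(s) $$
for $\Re(s)>\alpha$, where the series converges absolutely.
\end{lemma}

\begin{proof}
For a prime $\fp$, abbreviate $T_m=\Norm{\fp}^{\tau(m)-ms}$, and define
\begin{equation}\label{Pg}
P_g(s)=\prod_\fp\bigg(\sum_{m\ge0}g(\fp^m)\Norm{\fp}^{-ms}\bigg)
\prod_{l\in L}(1-T_l).
\end{equation}
Let $s\in\Omega_\eta$ and $\theta=\Norm{\fp}^{-\eta}$, so that
$\Norm{\fp}^{-1}\le\theta\le2^{-1/2}$. By \eqref{bound}, we have
$|T_m|\le\theta^{\lceil m/N\rceil}$. Hence the sum over $m$ converges uniformly,
and its terms with $m>N$ contribute $O(\theta^2)$. For almost all $\fp$, a term
with $1\le m\le N$ equals $T_m$ if $m\in L$, and otherwise has absolute value at
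most $\Norm{\fp}^{-1}\theta\le\theta^2$. For these primes, the factor at $\fp$
in \eqref{Pg} is
$$ \Big(1+\sum_{l\in L}T_l+O(\theta^2)\Big)
\Big(1-\sum_{l\in L}T_l+O(\theta^2)\Big)=1+O\big(\Norm{\fp}^{-2\eta}\big), $$
with constants depending only on $N$. As $2\eta>1$, the product converges
absolutely and uniformly on $\Omega_\eta$. So $P_g$ is holomorphic on $\Omega$.
Every factor is positive at $s=\alpha$, and hence $P_g(\alpha)>0$.

For $\Re(s)>\alpha$, the products $\zeta_l(s)=\prod_\fp(1-T_l)^{-1}$ converge
absolutely by \eqref{identity}. Multiplying \eqref{Pg} by those with $l\in L$
gives the Euler product of $g$. Since $g\ge0$, its convergence for real
$s>\alpha$ implies the absolute convergence of the series and the stated
identity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
The definition of $D$ gives
$\zeta_F(s)\Phi(F,G;s)=\sum_\fm D(\fm)\Norm{\fm}^{-s}$. By
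Lemmas~\ref{Moebius} and~\ref{Euler}, the series on the right converges for
$\Re(s)>\alpha$. So does $\Phi(F,G;s)$, which it majorises. Dividing by
$\zeta_F\Lambda=\zeta_1\cdots\zeta_N$, we get
\begin{equation}\label{quotient}
\frac{\Phi(F,G;s)}{\Lambda(s)}=\frac{|G|}{|\Aut(G)|}\,P_{g_0}(s)
+\sum_{i=1}^h\lambda_iP_{g_i}(s)
\prod_{\substack{1\le l\le N\\ l\notin L_i}}\zeta_l(s)^{-1}.
\end{equation}
By \eqref{bound} and (B), no $\zeta_l$ has a zero in $\Omega$. Hence the right
side is holomorphic on $\Omega$. All functions involved depend only on $q^{-s}$,
which gives the period.

Now let $\Re(s)=\alpha$ and $2\le l\le N$. By \eqref{identity} and (B), the
function $\zeta_l$ has a pole at $s$ if and only if $l\in B$ and
$q^{l(\alpha-s)}=1$, and this pole is simple. So the poles of $\Lambda$ on this
line have order at most $\beta$, with equality exactly where
$q^{d(\alpha-s)}=1$. By \eqref{quotient}, the pole order of $\Phi(F,G;s)$
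nowhere exceeds that of $\Lambda$.

Since $N\in B$, the function $\zeta_N^{-1}$ vanishes wherever
$q^{d(\alpha-s)}=1$. It is a factor of every term in the sum over $i$, so only
the first term of \eqref{quotient} survives at these points. That term is
positive at $s=\alpha$. Hence $\Phi(F,G;s)$ has a pole of order exactly
$\beta\ge1$ there, and its abscissa of convergence is $\alpha$.
\end{proof}

\begin{remark}
The Riemann hypothesis for $F$, which is part of (B), is inherent in the
statement. If $p=2$, $G=C_2$ and the class number is odd, then \eqref{quotient}
reads $\Phi/\Lambda=2\zeta_F(2s)^{-1}-\zeta_F(2s-1)^{-1}$. Its holomorphy for
$\Re(s)>3/4$ says that $\zeta_F$ has no zero of real part greater than $1/2$.
\end{remark}

\section{Cauchy-Tauber formula}

Up to the period, the solutions of $q^{d(\alpha-s)}=1$ are
$s_\nu=\alpha+2\pi i\nu/(d\log(q))$ for $0\le\nu<d$. As only the first term of
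\eqref{quotient} survives at $s_\nu$, we have
\begin{equation}\label{kappa}
\kappa_\nu:=\lim_{s\to s_\nu}(s-s_\nu)^\beta\,\Phi(F,G;s)
=\frac{|G|}{|\Aut(G)|}\,P_{g_0}(s_\nu)
\prod_{l\in B}\frac{\Res_{s=1}\zeta_F(s)}{l}
\prod_{\substack{2\le l\le N\\ l\notin B}}\zeta_l(s_\nu).
\end{equation}
For $\nu=0$ all factors are positive, so $\kappa_0>0$. Because
$T_{m+N}=T_mT_N$, the absolutely convergent product \eqref{Pg} takes the form
$$ P_{g_0}(s)=\prod_\fp\,(1+T_1+\dots+T_{N-1})(1-T_1)\cdots(1-T_{N-1}),
\qquad T_l=\Norm{\fp}^{\tau(l)-ls}. $$

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
In the variable $z=q^{\alpha-s}$, we have
$$ \sum_{m\ge0}C(F,G;q^m)\,q^{-\alpha m}z^m=\frac{\Phi(F,G;s)}{1-q^{-s}}. $$
By Theorem~\ref{main1}, this function is holomorphic for $|z|<1$ and meromorphic
for $|z|<q^{1/(2N)}$. By the proof of that theorem, its poles on the unit circle
have order less than $\beta$, except possibly at the points
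$\xi_\nu=\exp(-2\pi i\nu/d)$. Since $1-z/\xi_\nu\sim(s-s_\nu)\log(q)$, the
coefficient of $(1-z/\xi_\nu)^{-\beta}$ at $\xi_\nu$ is
$\kappa_\nu\log(q)^\beta/(1-q^{-s_\nu})$.

Subtract the principal parts at the finitely many poles on the unit circle. What
remains is holomorphic on a disc of radius greater than $1$, so its coefficients
decay exponentially. The coefficient of $z^m$ in $(1-z/\xi)^{-b}$ is
$\binom{m+b-1}{b-1}\xi^{-m}$. Therefore
$$ C(F,G;q^m)\,q^{-\alpha m}
=\gamma_m\big(m\log(q)\big)^{\beta-1}+O(m^{\beta-2}) $$
with
\begin{equation}\label{gamma}
\gamma_m=\frac{\log(q)}{(\beta-1)!}\sum_{\nu=0}^{d-1}
\frac{\kappa_\nu\exp(2\pi i\nu m/d)}{1-q^{-s_\nu}}.
\end{equation}

It remains to show that $\gamma_m>0$. Each $\gamma_m$ is a limit of nonnegative
real numbers. The mean of $\gamma_m$ over a period is the term $\nu=0$ of
\eqref{gamma}, which is positive. So some $\gamma_m$ is positive. Since
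$C(F,G;X)$ is nondecreasing in $X$, we have $\gamma_m\le q^\alpha\gamma_{m+1}$
for every $m$. By periodicity, all $\gamma_m$ are positive.
\end{proof}

\end{document}
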